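# A short proof of Nikolaev's formula for the Deprit generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolaev showed that the Lie–Deprit transform with generator $G=-S_HH_1$ normalizes $H=H_0+\alpha H_1$ to all orders, where $S_H$ is Kato's series for the pseudo-inverse of the perturbed Liouville operator. He also showed that this transform conjugates the unperturbed averaging operator to the perturbed one, and he found all generators with that property. We give a self-contained proof of the whole theorem in about a page. It rests on two facts: Kato's series are covariant under canonical transformations, and for a Hamiltonian already in normal form the perturbed averaging operator equals the unperturbed one. The same argument covers any number of degrees of freedom, resonances, and nonlinear dependence on $\alpha$.

## 1. Previous work and what is new

The theorem is due to Nikolaev [1]. His proof differentiates Kato's perturbed projector $P_H$ and shows that $\partial_\alpha P_H$ is the commutator of $P_H$ with a Liouville operator. It has four stages.

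1. The Hilbert identity and double contour integrals give the Laurent structure of the perturbed resolvent, including a quasi-nilpotent part $D_H$ [1, §4.1].
2. A "canonical resolvent identity" in three spectral variables relates the resolvent to the Poisson bracket [1, §4.1].
3. An infinite chain of its coefficients, one for each power of $D_H$, writes the $\alpha$-derivative of the resolvent as a commutator plus a series of derivatives in the spectral variable. A residue is then taken [1, §4.3].
4. Those stages assume an isolated eigenvalue. For several degrees of freedom they are redone with doubly truncated series, keeping track of the boundary terms [1, §5.1, Appendices A and B].

Nikolaev later treated quantum systems [2] and nonlinear dependence on $\alpha$ [3]. These papers contain the most compact versions of the proof that I know. They repeat stages 2 and 3, and refer to Kato [4] and to [1] for the rest. Other explicit normalization formulas come from an inversion formula [7], mould calculus [8, 9], or interpolation on spectral gaps [10]. They concern the logarithm of the transformation rather than this Deprit generator.

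**What is new is the proof.** We never compute the derivative of the resolvent or of $P_H$. Instead we observe that the transformed Hamiltonian $K$ satisfies an equation of the form
$$\partial_\alpha K=P_KX .$$
If $K$ is in normal form modulo $\alpha^n$, then $P_K$ is ordinary averaging modulo $\alpha^n$. The equation then puts $K$ in normal form modulo $\alpha^{n+1}$.

This induction replaces all four stages. It does not use the Friedrichs or Burshtein–Soloviev identities of [1, §3], the existence of a normal form, or even the fact that $P_H$ is a projector. The method also shows that *every* normalizing generator has Nikolaev's form. The derivation in [1, §4.4] obtains that form from the assumption that the transform conjugates the projectors.

The ingredients are classical. The perturbation series are Kato's [4], and the transform is Deprit's [5]. Equation (7) below is the basic equation of Lie transform theory [6]; its quantum version underlies the use of the adiabatic gauge potential in [11]. The Lie-algebra setting follows [7, 8], and formal Laurent series are used for a different construction in [9]. No result from these works is assumed in the proof.

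## 2. Statement

As in [1], all series are formal and no convergence is claimed.

### The unperturbed operators

Let $\mathfrak g$ be a Lie algebra over a field of characteristic zero, for example an algebra of functions on phase space under the Poisson bracket. Put $L_FX=[X,F]$. The Jacobi identity reads
$$L_F[X,Y]=[L_FX,Y]+[X,L_FY]. \tag{1}$$
In particular, $L_F$ commutes with $L_Y$ whenever $L_FY=0$.

Fix $H_0\in\mathfrak g$ and write $L_0=L_{H_0}$. Our only hypothesis is the standing assumption of [1, §2.3]: there are linear operators $P$ (averaging) and $S$ (integration) on $\mathfrak g$ with
$$L_0P=PL_0=0,\qquad L_0S=SL_0=1-P,\qquad PS=SP=0. \tag{2}$$
Section 5 lists concrete cases. It follows from (2) that $P^2=P$, and that $PX=X$ if and only if $[X,H_0]=0$. We call such an $X$ *secular*. A power series in $\alpha$ is secular if all its coefficients are.

A *Hamiltonian* is any series $H=H_0+\alpha H_1+\alpha^2H_2+\cdots\in\mathfrak g[[\alpha]]$ with the fixed constant term $H_0$. A prime denotes $\partial/\partial\alpha$.

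### Kato's series

We work in the ring $\operatorname{End}(\mathfrak g)((z))[[\alpha]]$. Its elements are power series in $\alpha$, each coefficient of which is a formal Laurent series in $z$ with finitely many negative powers. Put
$$R_0=-z^{-1}P+T,\qquad T=\sum_{k\ge0}z^kS^{k+1}.$$
By (2), multiplying by $L_0-z$ on either side sends $-z^{-1}P$ to $P$ and $T$ to $1-P$. Thus $R_0=(L_0-z)^{-1}$.

For any Hamiltonian $H$, the operator $L_{H-H_0}$ is divisible by $\alpha$. Hence $L_H-z$ has the two-sided inverse
$$R_H=\sum_{m\ge0}(-1)^mR_0\,(L_{H-H_0}R_0)^m. \tag{3}$$
Writing $[z^k]$ for the coefficient of $z^k$, define
$$P_H=-[z^{-1}]R_H,\qquad S_H=[z^0]R_H .$$

These are exactly the series of [1, §4.2]. Indeed, put $S^{(0)}=-P$ and $S^{(p)}=S^p$ for $p\ge1$, so that $R_0=\sum_{p\ge0}z^{p-1}S^{(p)}$. For $H=H_0+\alpha H_1$, formula (3) gives
$$S_H=\sum_{n\ge0}(-\alpha)^n\sum_{\substack{p_0+\dots+p_n=n+1\\ p_j\ge0}}S^{(p_0)}L_{H_1}S^{(p_1)}\cdots L_{H_1}S^{(p_n)}. \tag{4}$$
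The same expression with $p_0+\dots+p_n=n$ gives $-P_H$.

### The theorem

For $G\in\mathfrak g[[\alpha]]$, the *Deprit transform with generator $G$* is the operator series $U$ defined by
$$U'=L_GU,\qquad U(0)=1.$$
This equation determines each coefficient of $U$ from the earlier ones. The series $U$ is invertible because $U(0)=1$.

**Theorem.** *Let $H$ be a Hamiltonian, let $U$ be the Deprit transform with generator $G$, and let $K=U^{-1}H$. The following are equivalent.*

* **(a)** $G=-S_HH'+P_HF$ *for some* $F\in\mathfrak g[[\alpha]]$.
* **(b)** *$G$ normalizes $H$; that is, $K$ is secular.*
* **(c)** $P_H=UPU^{-1}$.

*In particular, for $H=H_0+\alpha H_1$, the generator $G=-S_HH_1$ given by (4) normalizes $H$ to all orders.*

## 3. Proof

**Step 1: the pseudo-inverse identity.** The coefficient of $z^0$ in $(L_H-z)R_H=R_H(L_H-z)=1$ is
$$L_HS_H=S_HL_H=1-P_H. \tag{5}$$
So $P_H$ commutes with $L_H$. Also $P_HH=H$, because $L_HH=0$. These facts hold for every Hamiltonian, including $K$.

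**Step 2: covariance.** Let $X,Y\in\mathfrak g$. By (1), both $U[X,Y]$ and $[UX,UY]$ solve $Z'=L_GZ$ with $Z(0)=[X,Y]$, so they are equal. By bilinearity, $U$ preserves brackets of power series too.

Since $H=UK$, we get $L_K-z=U^{-1}(L_H-z)U$. Inverting gives $R_K=U^{-1}R_HU$. As $U$ does not involve $z$,
$$P_K=U^{-1}P_HU,\qquad S_K=U^{-1}S_HU. \tag{6}$$
Differentiating $H=UK$ and using $L_GH=-L_HG$ gives
$$UK'=H'+L_HG. \tag{7}$$

**Step 3: secular Hamiltonians.** We claim that
$$P_M=P\quad\text{and}\quad S_MP=0\qquad\text{for every secular Hamiltonian }M. \tag{8}$$
Put $V=M-H_0$. Since $L_0V=0$, the operator $L_V$ commutes with $L_0-z$, and hence with its inverse $R_0$. Using (3), $P^2=P$ and $PT=TP=0$, we find
$$R_M=\sum_{m\ge0}(-L_V)^mR_0^{m+1}=-\sum_{m\ge0}z^{-m-1}L_V^mP+\sum_{m\ge0}(-L_V)^mT^{m+1}.$$
The first term on the right has only negative powers of $z$, and its coefficient of $z^{-1}$ is $-P$. The second has no negative powers, and it vanishes when multiplied on the right by $P$. This proves (8).

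**(a) ⇒ (b).** Substitute (a) into (7). By Step 1,
$$UK'=H'-(1-P_H)H'+L_HP_HF=P_H(H'+L_HF).$$
By (6), this says
$$K'=P_KX,\qquad\text{where } X=U^{-1}(H'+L_HF). \tag{9}$$

Write $K=\sum\alpha^jK_j$ and $X=\sum\alpha^jX_j$. The coefficient $K_0=H_0$ is secular. Suppose that $K_0,\dots,K_{n-1}$ are secular, and put $M=\sum_{j<n}\alpha^jK_j$. Since $K\equiv M \pmod{\alpha^n}$, formulas (3) and (8) give
$$P_K\equiv P_M=P\pmod{\alpha^n}.$$
The coefficient of $\alpha^{n-1}$ in (9) is therefore $nK_n=PX_{n-1}$. So $K_n$ is secular, which completes the induction.

**(b) ⇒ (a).** If $K$ is secular, so is $K'$. Then $S_KK'=S_KPK'=0$ by (8). Using (6), (7) and (5) in turn,
$$0=US_KK'=S_H(H'+L_HG)=S_HH'+G-P_HG. \tag{10}$$
This is (a) with $F=G$.

**(b) ⇔ (c).** By (6), statement (c) says that $P_K=P$. If $K$ is secular, this holds by (8). Conversely, if $P_K=P$, then $PK=P_KK=K$ by Step 1. ∎

## 4. Consequences

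The proof is complete. For comparison with [1], we show that its accompanying results follow quickly, including identities that were inputs to the original proof.

**The projector equation and truncation** ([1, §4.3, §5.1]). For any $G$ as in (a), differentiating (c) gives
$$P_H'=L_GP_H-P_HL_G .$$
With $F=0$, its reduction modulo $\alpha^{N+1}$ is the conclusion of [1, Appendix B]. Moreover, $U$ modulo $\alpha^{N+2}$ depends only on $G$ modulo $\alpha^{N+1}$. So the generator truncated after the term $\alpha^N$ normalizes $H$ through order $\alpha^{N+1}$.

**Kato's identities and uniqueness** ([1, §4.1, §4.4]). Take $G=-S_HH'$, so that (b) and (c) hold. Then (c) gives $P_H^2=P_H$, while (6) and (8) give
$$S_HP_H=US_KPU^{-1}=0.$$
By (5), $P_H$ commutes with $S_H$, so $P_HS_H=0$ too. Together with (10), this shows that $-S_HH'$ is the unique normalizing generator with $P_HG=0$.

**The normal form** ([1, §5.2]). Replacing $F$ by $P_HF$ in (a) does not change $G$. Put $D_H=L_HP_H$. Integrating (9), with $P_K=P$, gives
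$$K=H_0+P\int_0^\alpha U^{-1}(H'+D_HF)\,d\alpha .$$
For $H=H_0+\alpha H_1$ and $F=0$, this begins
$$K=H_0+\alpha PH_1-\tfrac12\alpha^2PL_{H_1}SH_1+\cdots,$$
in agreement with [1, §4.5].

**Change of generator** ([1, §5.2]). Let $G$ and $\tilde G$ both normalize $H$, with corresponding $F,U,K$ and $\tilde F,\tilde U,\tilde K$. Put $W=\tilde U^{-1}U$, so that $\tilde K=WK$. Since $\tilde U$ preserves brackets,
$$W'=\tilde U^{-1}L_{G-\tilde G}\,U=L_QW,\qquad Q=\tilde U^{-1}(G-\tilde G).$$
By (a) and (c),
$$Q=\tilde U^{-1}P_H(F-\tilde F)=P\,\tilde U^{-1}(F-\tilde F).$$
So any two normal forms differ by a Deprit transform with a secular generator.

**Gustavson integrals** ([1, §5.3]). Let $I\in\mathfrak g$ commute with all secular elements. Then $[UI,H]=U[I,K]=0$, so $UI$ is a formal integral of $H$. Both $I$ and $WI$ solve $Z'=L_QZ$ with $Z(0)=I$. Hence $WI=I$, that is, $UI=\tilde UI$. The integral therefore does not depend on the choice of normalizing generator.

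If all secular elements commute with each other, as in the non-resonant case, then $W$ fixes every coefficient of $K$. The normal form is then unique.

## 5. The scope of the hypothesis

The proof uses nothing about $P$ and $S$ beyond (2), and it needs no spectral gap. It therefore applies wherever the operators of [1] are defined. To obtain (2), it suffices to split $\mathfrak g$ into $\ker L_0$ and an invariant complement on which $L_0$ is bijective. Then $P$ is the projection onto the kernel, and $S$ is $L_0^{-1}$ on the complement and zero on the kernel.

Here are the usual cases. In action-angle variables we write $\omega=\partial H_0/\partial J$.

1. **Birkhoff–Gustavson normal form.** Take polynomials or formal power series in $(q,p)$, with $H_0=\sum_k\omega_k(p_k^2+q_k^2)/2$. The frequencies may be resonant or not. In complex coordinates, $L_0$ is diagonal on monomials.

2. **One degree of freedom.** Take analytic functions of $(J,\phi)$ on an annulus where $\omega(J)\ne0$. Then $P$ is the angle average, and $SX$ is the zero-mean antiderivative of $X-PX$ in $\phi$, divided by $\omega(J)$.

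3. **Finite Fourier sums.** Let $H_0(J)$ be analytic on a connected domain. Take trigonometric polynomials in $\phi\in\mathbb T^d$ with coefficients meromorphic in $J$. Then $L_0$ multiplies the $k$-th mode by $i\,k\cdot\omega(J)$, which is either identically zero or invertible as a meromorphic function.

4. **Analytic perturbations at a Diophantine torus.** Let $\omega(J_*)$ be Diophantine. Take formal power series in $J-J_*$ with coefficients analytic on $\mathbb T^d$. On zero-mean series, $L_0$ is the invertible operator $\omega(J_*)\cdot\partial_\phi$ plus a term that raises the degree in $J-J_*$, so it is invertible there.

5. **Quantum systems.** Take matrices under the commutator, with $H_0$ diagonalizable. Then $L_0$ is diagonalizable, and secular means block-diagonal with respect to the eigenspaces of $H_0$.

## References

Section numbers for [1] refer to the arXiv version.

[1] A. S. Nikolaev, *Kato perturbation expansion in classical mechanics and an explicit expression for a Deprit generator*, arXiv:1307.3368. Journal version: Theor. Math. Phys. **182** (2015), 407.

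[2] A. S. Nikolaev, *Kato expansion in quantum canonical perturbation theory*, J. Math. Phys. **57** (2016), 062102; arXiv:1504.05113.

[3] A. S. Nikolaev, *Generalisation of the explicit expression for the Deprit generator to Hamiltonians nonlinearly dependent on small parameter*, arXiv:1612.05207.

[4] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[5] A. Deprit, *Canonical transformations depending on a small parameter*, Celest. Mech. **1** (1969), 12–30.

[6] J. R. Cary, *Lie transform perturbation theory for Hamiltonian systems*, Phys. Rep. **79** (1981), 129–159.

[7] M. Vittot, *Perturbation theory and control in classical or quantum mechanics by an inversion formula*, arXiv:math-ph/0303051.

[8] T. Paul and D. Sauzin, *Normalization in Lie algebras via mould calculus and applications*, arXiv:1604.07142.

[9] J.-C. Novelli, T. Paul, D. Sauzin and J.-Y. Thibon, *Rayleigh–Schrödinger series and Birkhoff decomposition*, arXiv:1608.01110.

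[10] T.-C. Guo, *Generalized Schrieffer–Wolff transformation*, arXiv:2611.22014.

[11] J. Wurtz, P. W. Claeys and A. Polkovnikov, *Variational Schrieffer–Wolff transformations for quantum many-body dynamics*, arXiv:1910.11889.
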